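\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\adr}{\mathrm{ad}_r}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kow}{\varDelta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\rf}{\mathbf{r}}
\newcommand{\rfb}{\bar{\mathbf{r}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vep}{\varepsilon}

\title[Quantum traces and Noumi coideal subalgebras]{Quantum traces and the
centres of Noumi coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

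\begin{document}

\begin{abstract}
Every character $f$ of the covariantized algebra of a quantised algebra of
functions defines a coideal subalgebra $B_f$ of $U_q(\gfrak)$. A theorem of
S.~Kolb and J.~Stokman embeds the representation ring of the underlying
semisimple group into the centre of $B_f$. We give a short proof of this theorem
from the triangular decomposition, complete reducibility, and the basic
properties of the $R$-matrix. The proof uses neither the structure theory of the
locally finite part of $U_q(\gfrak)$ nor the invertibility of $f$.
\end{abstract}

\maketitle

\section*{Introduction}

The reflection equation arose in the theory of integrable systems as the
boundary counterpart of the quantum Yang-Baxter equation \cite{Che84},
\cite{Skl88}. Its solutions also produce coideal subalgebras of the quantised
universal enveloping algebra $U$ of a semisimple Lie algebra $\gfrak$. By placing
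a numerical solution between two $l$-operators, M.~Noumi and his collaborators
obtained quantum analogues of classical symmetric pairs \cite{Nou96},
\cite{NDS97}. S.~Kolb and J.~Stokman \cite{KS09} put this construction in the
setting of S.~Majid's covariantized algebras \cite{Maj93}.

Let $L$ be a lattice between the root lattice and the weight lattice, and let
$\cA=k_q[G_L]$ be the corresponding quantised algebra of functions. Each
character $f$ of the covariantized algebra $\cA_\rf$ gives a homomorphism
$d_f:\cA_\rf\to U$, whose image $B_f$ is called a Noumi coideal subalgebra.
According to \cite[Theorem 4.9]{KS09}, the images of the quantum traces under
$d_f$ span a copy of the representation ring $\rep(\gfrak)_L$. This copy lies in
the centre $Z(B_f)$ and in the right locally finite part $F_r(U)$. If $f$ is the
counit, one recovers the central elements of $U$ constructed by V.~Drinfeld and
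N.~Reshetikhin \cite{Dri90}, \cite{Res90}, see also \cite{Bau98}.

The difficult part of the theorem is injectivity. In \cite{KS09} it is proved by
rewriting $d_f$ on quantum traces in terms of a second universal $r$-form, as a
composition of two maps. The first is convolution with $f$, which is injective
because $f$ is shown to have a convolution inverse. The second is an isomorphism
from $k_q[G]$ onto the locally finite part, which is taken from the work of
A.~Joseph and G.~Letzter \cite{JL94} and P.~Caldero \cite{Cal93}. Partial quantum
traces were later used by Kolb to determine the whole centre of a quantum
symmetric pair coideal subalgebra \cite{Kol20}, and by A.~Appel and B.~Vlaar to
construct boundary transfer matrices \cite{AV24}. Both papers start from a
coideal subalgebra equipped with an invertible universal $K$-matrix.

In the present note we prove the theorem, for all $L$ and all $f$, without either
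of these two maps. Let $c_\lambda$ be the quantum trace of the simple module
$V(\lambda)$, and suppose that $\sum_\lambda a_\lambda d_f(c_\lambda)=0$. Since
$d_f$ is multiplicative, we may multiply this relation by the image of the
quantum trace of $V(\mu)^*$. This moves $a_\mu$ to the position of the trivial
representation, so it is enough to show that $a_0=0$ in every such relation. Now
$d_f(c_\lambda)$ depends linearly and equivariantly on the matrix which $f$
defines on $V(\lambda)$. Passing to invariant components therefore replaces all
these matrices by scalars, and the scalar for $\lambda=0$ is $f(1)=1$. What
remains is a relation between Drinfeld-Reshetikhin elements, and these are
linearly independent because the characters of the $V(\lambda)$ are. The same
equivariance shows that $d_f(c_\lambda)$ is locally finite.

The individual tools are classical. The invariance of partial quantum traces and
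the multiplication by a dual representation are familiar from \cite{Dri90} and
from the orthogonality of characters, respectively. The calculation of
Harish-Chandra images is standard, cp.~\cite{Bau98}. The contribution of this
note is to combine them into a proof of injectivity, an argument which we have
not found in the literature.

The note is organised as follows. Section \ref{sec:not} lists the textbook facts
that we use. In Section \ref{sec:noumi} we verify that the elements
$d_f(c_\lambda)$ are central and multiply correctly. This part is known, and is
included so that no result of \cite{KS09} has to be assumed. Section
\ref{sec:centre} contains the new argument and ends with the theorem and its
compatibility with the grading of $F_r(U)$.

\section{Notations and conventions}\label{sec:not}

Our conventions agree with those of \cite{KS09}. The facts collected in this
section can be found in \cite[Chapters 4, 5, 7]{Jan96}, \cite{Jos95}, and
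\cite[Chapter 10]{KlS97}. We write $\kow$, $\vep$, and $\sigma$ for coproducts,
counits, and antipodes, and we use Sweedler notation.

\subsection{The quantised universal enveloping algebra $U$}

Let $\gfrak$ be a finite dimensional complex semisimple Lie algebra with simple
roots $\alpha_i$, root lattice $Q$, and weight lattice $P$. Let $Q^+$ be the
monoid generated by the $\alpha_i$, let $P^+$ be the set of dominant weights, and
let $\rho$ be the half sum of the positive roots. Put $\lambda^*=-w_0\lambda$,
where $w_0$ is the longest element of the Weyl group. The invariant form is
normalised by $(\alpha,\alpha)=2$ for short roots, and $k=\C(q^{1/N})$ where
$N(P,P)\subseteq\mathbb{Z}$.

Let $U$ be the simply connected quantised universal enveloping algebra over $k$.
It has generators $x_i$, $y_i$, and grouplike generators $\tau(\mu)$ for
$\mu\in P$. With $t_i=\tau(\alpha_i)$ one has
\[
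 \kow x_i=x_i\ot1+t_i\ot x_i,\qquad \kow y_i=y_i\ot t_i^{-1}+1\ot y_i,\qquad
 \sigma^2(u)=\tau(-2\rho)u\tau(2\rho).
\]
Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by the $x_i$, the $y_i$, and
the $\tau(\mu)$, respectively. The multiplication map $U^+\ot U^0\ot U^-\to U$ is
bijective, and the $\tau(\mu)$ form a basis of $U^0$. Subscripts denote weight
spaces.

The category $\cC$ of finite dimensional $U$-modules of type one is semisimple.
Its simple objects are the highest weight modules $V(\lambda)$ for
$\lambda\in P^+$. They satisfy $\End_U(V(\lambda))=k$ and
$V(\lambda)^*\cong V(\lambda^*)$, and $U$ acts faithfully on their direct sum.

For $V$ in $\cC$, both $U$ and $\End(V)$ are right $U$-modules under the adjoint
action
\[
 \adr(u)T=\sigma(u_{(1)})\,T\,u_{(2)}.
\]
An element $T$ is invariant if $\adr(u)T=\vep(u)T$ for all $u\in U$. This happens
if and only if $T$ commutes with $U$. The right locally finite part $F_r(U)$ is
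the sum of all finite dimensional $\adr$-submodules of $U$.

\subsection{The $R$-matrix}

The $R$-matrix acts invertibly on the tensor product of any two objects of $\cC$.
On a tensor product of weight vectors of weights $\mu$ and $\nu$ it acts as
$q^{-(\mu,\nu)}\sum_{\alpha\in Q^+}\Theta_\alpha$, where
\[
 \Theta_\alpha\in U^+_\alpha\ot U^-_{-\alpha},\qquad \Theta_0=1\ot1.
\]
It satisfies
\begin{gather}
 R\,\kow(u)=\kow^{\op}(u)R\qquad\text{for all $u\in U$},\label{eq:intertwine}\\
 (\kow\ot\id)(R)=R_{13}R_{23},\qquad(\id\ot\kow)(R)=R_{13}R_{12},
 \label{eq:hexagon}
\end{gather}
and hence the Yang-Baxter equation
$R_{ij}R_{il}R_{jl}=R_{jl}R_{il}R_{ij}$ for distinct legs $i,j,l$.

We number the legs of $U\ot\End(V)\ot\End(W)$ by $0,1,2$. Let
$\pi_\mu\in\End(V)$ be the projection onto the weight space $V_\mu$. Then $R$ and
its flip define elements of $U\ot\End(V)$, given by the finite sums
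\begin{equation}\label{eq:R01}
 R_{01}=\sum_{\alpha,\mu}\Theta_\alpha\,(\tau(-\mu)\ot\pi_\mu),\qquad
 R_{10}=\sum_{\beta,\nu}\Theta_\beta^{\op}\,(\tau(-\nu)\ot\pi_\nu).
\end{equation}
By faithfulness, the identities above remain valid when one leg lies in $U$.

\subsection{The covariantized algebra $\cA_\rf$}

Fix a lattice $L$ with $Q\subseteq L\subseteq P$ and put $L^+=L\cap P^+$. The
objects of $\cC$ with weights in $L$ form a subcategory $\cC_L$ which is closed
under tensor products and duals. Their matrix coefficients span the Hopf algebra
$\cA=k_q[G_L]$. Define $\rf(a,b)=(a\ot b)(R)$ for $a,b\in\cA$. The form $\rf$ has
the convolution inverse $\rfb(a,b)=(a\ot b)(R^{-1})$ and satisfies
\begin{gather}
 \rf(ab,c)=\rf(a,c_{(1)})\rf(b,c_{(2)}),\qquad
 \rf(a,bc)=\rf(a_{(1)},c)\rf(a_{(2)},b),\label{eq:rmult}\\
 \rf(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,\rf(a_{(2)},b_{(2)}),
 \label{eq:rcomm}
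\end{gather}
as well as $\rf(a,1)=\rf(1,a)=\vep(a)$ and $\rf(\sigma(a),\sigma(b))=\rf(a,b)$.
The covariantized algebra $\cA_\rf$ is the vector space $\cA$ with unit $1$ and
the associative product
\begin{equation}\label{eq:bullet}
 a\bullet b=\rf(a_{(1)},b_{(2)})\,\rf(a_{(3)},\sigma(b_{(1)}))\,a_{(2)}b_{(3)}.
\end{equation}
A character of $\cA_\rf$ is a unital algebra homomorphism $\cA_\rf\to k$.

Let $V$ be in $\cC_L$. Choose a basis of $V$, with matrix coefficients
$c_{ij}\in\cA$ and matrix units $e_{ij}\in\End(V)$. To a linear map $\phi$ from
$\cA$ to a $k$-algebra $E$ we attach the matrix
\[
 \phi^V=\sum_{i,j}\phi(c_{ij})\ot e_{ij}\in E\ot\End(V).
\]
It does not depend on the basis, and the matrices $\phi^V$ determine $\phi$.

\section{Noumi coideal subalgebras of $U$}\label{sec:noumi}

In this section we recall the construction of $B_f$ and of its central elements.
Lemmas \ref{lem:hom} and \ref{lem:traces} correspond to
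\cite[Lemma 4.1, Proposition 3.4]{KS09}. The calculation in Lemma \ref{lem:hom}
is the usual one for reflection equations, cp.~\cite{Skl88},
\cite[Section 2.3]{Kol20}.

\subsection{The homomorphism $d_f$}

For a linear functional $f$ on $\cA$ define
\[
 d_f:\cA\to U,\qquad
 d_f(a)=l^+(a_{(1)})\,f(a_{(2)})\,\sigma(l^-(a_{(3)})),
\]
where the $l$-operators are given by $l^+(a)=(\id\ot a)(R)$ and
$\sigma(l^-(a))=(a\ot\id)(R)$. In matrix form this reads
\begin{equation}\label{eq:df}
 d_f^V=R_{01}\,(1\ot f^V)\,R_{10}.
\end{equation}
If $f$ is a character of $\cA_\rf$, then $B_f=d_f(\cA)$ is the Noumi coideal
subalgebra corresponding to $f$. Its coideal property will not be needed.

\begin{lem}\label{lem:hom}
{\bf (i)} A linear map $\phi:\cA_\rf\to E$ is multiplicative if and only if
\begin{equation}\label{eq:fusion}
 \phi^{V\ot W}=R_{12}^{-1}\,\phi^V_{01}\,R_{12}\,\phi^W_{02}
 \qquad\text{for all $V,W$ in $\cC_L$.}
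\end{equation}
{\bf (ii)} If $f$ is a character of $\cA_\rf$, then $d_f:\cA_\rf\to U$ is a
unital algebra homomorphism.
\end{lem}

\begin{proof}
{\bf (i)} Define linear endomorphisms of $\cA\ot\cA$ by
\begin{align*}
 s(a\ot b)&=\rf(a_{(1)},b_{(2)})\,\rf(a_{(3)},\sigma(b_{(1)}))\,
   a_{(2)}\ot b_{(3)},\\
 s'(a\ot b)&=\rfb(a_{(1)},b_{(1)})\,\rf(a_{(3)},b_{(2)})\,a_{(2)}\ot b_{(3)}.
\end{align*}
Cancelling $\rf$ against $\rfb$ and using \eqref{eq:rmult}, we find
\[
 s's(a\ot b)=\rf(a_{(2)},\sigma(b_{(1)})b_{(2)})\,a_{(1)}\ot b_{(3)}=a\ot b.
\]
Both maps preserve tensor products of finite dimensional subcoalgebras, so they
are mutually inverse. Let $m$ and $m_E$ denote the products of $\cA$ and $E$.
Multiplicativity of $\phi$ means $\phi\circ m\circ s=m_E\circ(\phi\ot\phi)$,
whereas the entries of \eqref{eq:fusion} say that
$\phi\circ m=m_E\circ(\phi\ot\phi)\circ s'$. These conditions are equivalent.

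{\bf (ii)} Clearly $d_f(1)=1$. Write $K_1$ for $f^V$ in leg $1$ and $K_2$ for
$f^W$ in leg $2$. By \eqref{eq:hexagon}, part (i), and two applications of the
Yang-Baxter equation,
\begin{align*}
 d_f^{V\ot W}&=R_{02}R_{01}\,R_{12}^{-1}K_1R_{12}K_2\,R_{10}R_{20}\\
 &=R_{12}^{-1}R_{01}K_1\,R_{02}R_{12}R_{10}\,K_2R_{20}\\
 &=R_{12}^{-1}\,(R_{01}K_1R_{10})\,R_{12}\,(R_{02}K_2R_{20}).
\end{align*}
This is \eqref{eq:fusion} for $\phi=d_f$.
\end{proof}

\subsection{Quantum traces}

For $V$ in $\cC_L$ and $T\in\End(V)$ put $\tr_q(T)=\tr_V(T\tau(2\rho))$. The
relation $\tau(2\rho)\sigma(u)=\sigma^{-1}(u)\tau(2\rho)$ and the cyclicity of
the trace give
\begin{equation}\label{eq:trinv}
 \tr_q(\adr(u)T)=\tr_V\big(Tu_{(2)}\sigma^{-1}(u_{(1)})\tau(2\rho)\big)
 =\vep(u)\tr_q(T).
\end{equation}
Let $c_V\in\cA$ be the functional $u\mapsto\tr_q(u|_V)$, and write
$c_\lambda=c_{V(\lambda)}$. As $\tau(2\rho)$ is grouplike, we have
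$c_Vc_W=c_{V\ot W}$. Hence
\begin{equation}\label{eq:LR}
 c_\lambda c_\mu=\sum_{\nu\in L^+}m^\nu_{\lambda,\mu}c_\nu,\qquad
 m^\nu_{\lambda,\mu}=\dim\Hom_U(V(\nu),V(\lambda)\ot V(\mu)).
\end{equation}
We denote by $\cA^{inv}$ the subalgebra of $\cA$ spanned by the $c_\lambda$ for
$\lambda\in L^+$.

\begin{lem}\label{lem:traces}
One has $c\bullet a=ca=a\bullet c$ for all $c\in\cA^{inv}$ and $a\in\cA$.
Consequently, for any character $f$ of $\cA_\rf$, the map $d_f$ restricts to an
algebra homomorphism $\cA^{inv}\to Z(B_f)$.
\end{lem}

\begin{proof}
Relation \eqref{eq:trinv} means that
$c_{(2)}\ot\sigma(c_{(1)})c_{(3)}=c\ot1$. The product \eqref{eq:bullet} can be
written in the two forms
\[
 a\bullet b=\rf\big(\sigma(a_{(1)})a_{(3)},\sigma(b_{(1)})\big)\,a_{(2)}b_{(2)}
 =\rf\big(a_{(2)},\sigma(b_{(1)})b_{(3)}\big)\,b_{(2)}a_{(1)}.
\]
The first follows from \eqref{eq:rmult} and the $\sigma$-invariance of $\rf$. The
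second follows by applying \eqref{eq:rcomm} and then \eqref{eq:rmult}. The first
form gives $c\bullet a=ca$ and the second gives $a\bullet c=ca$. Now apply Lemma
\ref{lem:hom}.(ii).
\end{proof}

\section{The centre of Noumi coideal subalgebras}\label{sec:centre}

It remains to prove local finiteness and injectivity. For both we replace $f^V$
in \eqref{eq:df} by an arbitrary endomorphism of $V$.

\subsection{An equivariant partial trace}

For $\lambda\in L^+$ define a linear map
\[
 D_\lambda:\End(V(\lambda))\to U,\qquad
 D_\lambda(T)=(\id\ot\tr_q)\big(R_{01}(1\ot T)R_{10}\big).
\]
By \eqref{eq:df}, every linear functional $f$ on $\cA$ satisfies
\begin{equation}\label{eq:dfD}
 d_f(c_\lambda)=D_\lambda(f^{V(\lambda)}).
\end{equation}

\begin{lem}\label{lem:equiv}
The map $D_\lambda$ commutes with the right adjoint action of $U$. In particular,
its image is contained in $F_r(U)$.
\end{lem}

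\begin{proof}
For $u\in U$ and $T\in\End(V(\lambda))$ we have
\[
 \kow(\sigma(u_{(1)}))\,(1\ot T)\,\kow(u_{(2)})
 =\sigma(u_{(2)})u_{(3)}\ot\sigma(u_{(1)})Tu_{(4)}=1\ot\adr(u)T.
\]
Multiply by $R_{01}$ on the left and by $R_{10}$ on the right. By
\eqref{eq:intertwine} and its flip, both coproducts turn into opposite
coproducts, so that
\[
 R_{01}(1\ot\adr(u)T)R_{10}
 =\big(\sigma(u_{(1)})\ot\sigma(u_{(2)})\big)\,R_{01}(1\ot T)R_{10}\,
  \big(u_{(4)}\ot u_{(3)}\big).
\]
Applying $\id\ot\tr_q$ and using \eqref{eq:trinv}, we obtain
$D_\lambda(\adr(u)T)=\adr(u)D_\lambda(T)$.
\end{proof}

\subsection{Invariant components}

By Lemma \ref{lem:equiv} the elements $\zeta_\lambda=D_\lambda(\id)$ are
invariant. They are the central elements of Drinfeld and Reshetikhin.

\begin{lem}\label{lem:zeta}
The elements $\zeta_\lambda$, $\lambda\in L^+$, are linearly independent.
\end{lem}

\begin{proof}
Let $\xi=\vep\ot\id\ot\vep$ be the projection of $U\cong U^+\ot U^0\ot U^-$ onto
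$U^0$. Expand $R_{01}R_{10}$ by \eqref{eq:R01}. The terms indexed by $\alpha$ and
$\beta$ have their $0$-th leg in $U^+_\alpha U^0U^-_{-\beta}$, so $\xi$
annihilates them unless $\alpha=\beta=0$. Hence
\[
 \xi(\zeta_\lambda)=\sum_\mu q^{(2\rho,\mu)}\dim(V(\lambda)_\mu)\,\tau(-2\mu).
\]
Given a nontrivial linear combination of these elements, choose $\lambda$ maximal
in the dominance order among the weights with nonzero coefficient. Then
$\tau(-2\lambda)$ occurs in exactly one summand, so the combination is nonzero.
\end{proof}

\begin{lem}\label{lem:a0}
Let $f$ be a linear functional on $\cA$ with $f(1)=1$. In any finite relation
$\sum_{\lambda\in L^+}a_\lambda d_f(c_\lambda)=0$ with $a_\lambda\in k$, one has
$a_0=0$.
\end{lem}

\begin{proof}
The right module $\End(V(\lambda))$ is semisimple, because the antipode turns it
into an object of $\cC$. Its invariants are the scalars. Thus
$\End(V(\lambda))=k\,\id\oplus E_\lambda$, where $E_\lambda$ is a sum of
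nontrivial simple submodules. Write $f^{V(\lambda)}=b_\lambda\id+T_\lambda$ with
$b_\lambda\in k$ and $T_\lambda\in E_\lambda$, and note that $b_0=f(1)=1$. By
\eqref{eq:dfD} the given relation becomes
\[
 \sum_\lambda a_\lambda b_\lambda\zeta_\lambda
 =-\sum_\lambda a_\lambda D_\lambda(T_\lambda).
\]
The left hand side is invariant. The right hand side lies in
$\sum_\lambda D_\lambda(E_\lambda)$, which by Lemma \ref{lem:equiv} is a sum of
nontrivial simple modules and so contains no nonzero invariant. Hence both sides
vanish, and Lemma \ref{lem:zeta} gives $a_0=a_0b_0=0$.
\end{proof}

\subsection{The representation ring inside $Z(B_f)$}

Let $\rep(\gfrak)_L$ be the $\C$-algebra with basis
$\{r_\lambda\,|\,\lambda\in L^+\}$ and structure constants $m^\nu_{\lambda,\mu}$.
Let $c'_\lambda$, for $\lambda\in L^+$, be any nonzero scalar multiples of the
quantum traces $c_{\lambda^*}$ such that
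$c'_\lambda c'_\mu=\sum_\nu m^\nu_{\lambda,\mu}c'_\nu$. Duality preserves the
structure constants, so by \eqref{eq:LR} one such choice is
$c'_\lambda=c_{\lambda^*}$.

\begin{thm}[{\cite[Theorem 4.9]{KS09}}]\label{thm:main}
Let $\cA=k_q[G_L]$ and let $f$ be a character of $\cA_\rf$. Then $d_f$ restricts
to an injective homomorphism of $k$-algebras $\cA^{inv}\to Z(B_f)\cap F_r(U)$. In
particular, the map
\[
 \rep(\gfrak)_L\to Z(B_f)\cap F_r(U),\qquad r_\lambda\mapsto d_f(c'_\lambda)
\]
is an injective algebra homomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{lem:traces} the restriction of $d_f$ is an algebra homomorphism
into $Z(B_f)$. Its image lies in $F_r(U)$ by \eqref{eq:dfD} and Lemma
\ref{lem:equiv}. Suppose that $\sum_\lambda a_\lambda d_f(c_\lambda)=0$, and let
$\mu\in L^+$. Multiplying by $d_f(c_{\mu^*})$ and using \eqref{eq:LR}, we get
\[
 \sum_\nu\Big(\sum_\lambda a_\lambda m^\nu_{\lambda,\mu^*}\Big)d_f(c_\nu)=0.
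\]
As $m^0_{\lambda,\mu^*}=\dim\Hom_U(V(\mu),V(\lambda))=\delta_{\lambda,\mu}$, the
coefficient with $\nu=0$ is $a_\mu$. It vanishes by Lemma \ref{lem:a0}. Hence the
elements $d_f(c_\lambda)$ are linearly independent over $k$, which proves both
statements.
\end{proof}

\begin{rema}
In \cite{KS09} the multiples $c'_\lambda$ are singled out by means of a basis of
$Z(U)$ due to Joseph and Letzter. The proof above applies to every choice, so
that basis is not needed. A character of the left locally finite part $F_l(U)$ is
regarded in \cite{KS09} as a character of $k_q[G]_\rf$, by composition with
$d_\vep$. The formulation of the theorem for characters of $F_l(U)$ is thus the
case $L=P$.
\end{rema}

The embedding is canonical in the sense that it respects the usual grading of
$F_r(U)$, see \cite[Remark 4.10]{KS09}. This supplement can also be read off from
Lemma \ref{lem:equiv}.

\begin{prop}
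For $\lambda\in L^+$ the image of $D_{\lambda^*}$ is $\adr(U)\tau(2\lambda)$. In
particular, $d_f(c'_\lambda)\in\adr(U)\tau(2\lambda)$.
\end{prop}

\begin{proof}
The module $V=V(\lambda^*)$ has lowest weight $-\lambda$, so $\pi=\pi_{-\lambda}$
has rank one and satisfies $y_i\pi=0=\pi x_i$. By \eqref{eq:R01} we obtain
$R_{01}(1\ot\pi)R_{10}=\tau(2\lambda)\ot\pi$, and hence
$D_{\lambda^*}(\pi)=q^{-(2\rho,\lambda)}\tau(2\lambda)$. By Lemma \ref{lem:equiv}
it suffices to show that $M=\adr(U)\pi$ is all of $\End(V)=V\ot V^*$.

This is the standard fact that the tensor product of a lowest and a highest
weight vector is cyclic. Write $\pi=v_0\ot\varphi_0$ and let $U$ act on $V^*$
from the right by composition, so that $V=U^+v_0$ and $V^*=\varphi_0U^-$. The
formula $\adr(x_i)(v\ot\varphi_0)=-t_i^{-1}x_iv\ot\varphi_0$ shows that
$V\ot\varphi_0\subseteq M$. Moreover,
\[
 \adr(y_i)(v\ot\varphi)=\sigma(y_i)v\ot\varphi t_i^{-1}+v\ot\varphi y_i.
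\]
So for a weight vector $\varphi$, the inclusion $V\ot\varphi\subseteq M$ implies
$V\ot\varphi y_i\subseteq M$. By induction $M=V\ot V^*$.
\end{proof}

\end{document}
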